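\documentclass[prl,preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact $\phi^4$ theory of pinned periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground state of an elastic medium with a one-component displacement,
pinned by periodic disorder, is related exactly to the $O(n)$ $\phi^4$ model.
For gaussian disorder with the shape of the fixed-point correlator we prove,
on any finite lattice and at any disorder strength, that the displacement
correlation is the derivative at $n=-2$ of a $\phi^4$ four-point function.
Standard renormalization then gives the universal amplitude of the logarithmic
growth of displacements for $2<d<4$:
$A_d=(4\pi^2/3)\,\partial_n\gamma|_{n=-2}$, where $\gamma$ is the
susceptibility exponent. This extends the expansion in $\epsilon=4-d$ from
three to six loops and gives $A_3\simeq1.05$. The crossover from the Larkin
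regime is also obtained to six loops in $d=3$.
\end{abstract}
\maketitle

Weak impurities roughen a periodic elastic medium, such as a flux lattice or a
charge density wave, in any dimension below four \cite{larkin}. When
dislocations are excluded and $d>2$, the roughening is only logarithmic
\cite{early,gl}. For a displacement $u$ of period one,
\begin{equation} \label{defA}
\overline{(u_x-u_0)^2}\simeq\frac{A_d}{2\pi^2}\ln|x| .
\end{equation}
Giamarchi and Le Doussal \cite{gl} found that the amplitude $A_d$ of this phase,
now called the Bragg glass, is universal. They obtained $A_d=\epsilon=4-d$ from
a variational ansatz, and $A_d=\pi^2\epsilon/9$ from the one-loop functional
renormalization group (FRG) \cite{fisher} for a scalar $u$. Higher orders are
difficult, since the disorder correlator has a cusp and $A_d$ requires the
momentum dependence of the correlations as well as the fixed point. The second
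order was computed in \cite{lwc}. The best result to date, due to Husemann and
Wiese \cite{hw}, is of third order, with the last coefficient evaluated
numerically. Their preferred extrapolation corresponds to $A_3\simeq1.15$.
Exact ground state computations support the logarithmic law and its
universality \cite{mmz}. Wiese and Fedorenko \cite{wf} discovered that the
coupling constant of the periodic FRG flows as that of the $O(n)$ $\phi^4$ model
at $n=-2$. This fixes the correlations at zero wavevector, but not $A_d$.

In this Letter we show that the $\phi^4$ model gives the whole two-point
function of the pinned medium, provided it is expanded to first order in $n+2$.
There are three results.
i) For a suitable gaussian disorder, the mean ground state energy and the
displacement correlations obey the identities (\ref{energy}) and (\ref{corr})
below, on any finite lattice and at any disorder strength.
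ii) The amplitude is fixed by the susceptibility exponent $\gamma(n,d)$ of the
$O(n)$ model:
\begin{equation} \label{main}
A_d=\frac{4\pi^2}{3}\,\frac{\partial\gamma}{\partial n}\Big|_{n=-2}.
\end{equation}
iii) Known $\phi^4$ series then yield $A_d$ to order $\epsilon^6$, and the
crossover from the Larkin regime to six loops in $d=3$.
We give a complete proof of i), which uses neither replicas nor perturbation
theory. To pass to ii) we use the standard renormalization theory of the
$\phi^4$ model. Thus (\ref{main}) holds to all orders in $\epsilon$, and in $d=3$
it rests, like any field-theoretic exponent, on the usual scaling at the
Wilson-Fisher fixed point. As in the FRG calculations of \cite{gl,lwc,hw}, $u$
is a scalar and the temperature, which is irrelevant for $d>2$, is set to zero.

We consider $N$ sites $x$ carrying real displacements $u_x$, with energy
\begin{equation} \label{model}
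H[u]=\frac12\sum_{xy}K_{xy}u_xu_y+\sum_xV_x(u_x).
\end{equation}
We call a matrix $K$ {\it elastic} if it is symmetric and positive definite,
with $K_{xy}\le0$ for $x\neq y$ and $\kappa_x\equiv\sum_yK_{xy}\ge0$. Any elastic
$K$ is allowed. The main example is $K=-\nabla^2+m^2$ on a periodic lattice,
where $m$ is an infrared cutoff. The $V_x$ are independent centered gaussian
functions of period one, with $\overline{V_x(u)V_x(0)}=R(u)$ and
\begin{equation} \label{R}
R(u)=g\sum_{k\neq0}\frac{e^{2\pi iku}}{(2\pi k)^4}
=\frac{g}{24}\Big[\frac1{30}-u^2(1-u)^2\Big],\qquad0\le u\le1 .
\end{equation}
Up to a constant, which exerts no force, this is the shape of the fixed point
found in \cite{gl}. Here it serves as the microscopic disorder, with arbitrary
$g>0$. Since that fixed point is stable, the universal results carry over to
other periodic disorders in the usual way.

With the same $K$ and $g$ we define a pure model of $n$-component fields,
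\begin{equation} \label{Zn}
Z_n(w)=\int\prod_x\frac{d^n\phi_x}{(2\pi)^{n/2}}\,\omega(\phi_x^2/2)\,
\exp\Big[-\frac12\sum_{xy}K_{xy}(\phi_x-w{\bf e})\cdot(\phi_y-w{\bf e})\Big],
\end{equation}
where ${\bf e}$ is the unit vector along the first axis and
$\omega(s)=e^{-gs^2/2}$. The interaction is thus $g(\phi^2)^2/8$. If
$\omega(\phi_x^2/2)$ is replaced by $e^{-z_x\phi_x^2/2}$, the integral equals
\begin{equation} \label{Zz}
{\cal Z}(z)=\det(K+z)^{-n/2}
\exp\Big\{-\frac{w^2}2\Big[\sum_x\kappa_x-\kappa^T(K+z)^{-1}\kappa\Big]\Big\},
\end{equation}
with $z={\rm diag}(z_x)$. Hence $Z_n$ is the average of ${\cal Z}(i\sigma)$ over
independent centered gaussian $\sigma_x$ of variance $g$. Taking the principal
power of each eigenvalue, this defines $Z_n$ and the correlations
$\langle\cdots\rangle$ for all complex $n$, in agreement with the usual
continuation of Feynman diagrams. The determinant and its cofactors are affine
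in each $\sigma_x$. Therefore $Z_{-2}(0)=\det K\neq0$, and the propagator at
$n=-2$, $w=0$ is $K^{-1}$, as is well known \cite{bt}.

Let ${\cal D}$ denote $\partial_n\partial_w^2$ evaluated at $n=-2$, $w=0$. Our
exact result is that the ground state $u$ of (\ref{model}) is almost surely
unique and satisfies
\begin{eqnarray}
\overline{\min H}&=&\frac1{12}\,{\cal D}\ln Z_n(w), \label{energy}\\
\overline{u_xu_y}&=&-\frac1{12}\,{\cal D}\,
\langle(\phi_x-w{\bf e})\cdot(\phi_y-w{\bf e})\rangle . \label{corr}
\end{eqnarray}
For a single site with $K=m^2$, for instance, $\overline{u^2}$ is the average of
$\sigma^2/[12(\sigma^2+m^4)]$. This goes from Larkin's value $g/(12m^4)$ at large
$m$ to the variance $1/12$ of a uniform phase at small $m$.

The proof has three steps. We first solve a minimization problem over integers.
We then deduce (\ref{energy}) for a finite number of impurities, and finally let
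that number go to infinity.

For the first step let $Q$ be an elastic matrix on a set $I$ of $P$ indices, and
\begin{equation}
W=\int_{[0,1]^P}d\alpha\,\min_{k\in\mathbb Z^P}(\alpha+k)^TQ(\alpha+k).
\end{equation}
Add a vertex $o$ to $I$, and give the bonds $b$ of the complete graph the weights
$c_{ij}=-Q_{ij}$ and $c_{io}=\sum_jQ_{ij}$. Let $L$ be the Laplacian matrix of
this weighted graph, so that $Q$ is $L$ without the row and column $o$. Let
$\tau=\det Q$, which is the weighted number of spanning trees. We claim that
\begin{equation} \label{W}
12\,W={\rm tr}\,L-\Xi,\qquad
\Xi=\frac1\tau\sum_{|C|\ge2}c^C\det L_{\setminus C}.
\end{equation}
The sum runs over the oriented simple cycles $C$ of $I\cup\{o\}$, and $c^C$ is the
product of the weights along $C$. Each bond counts as one cycle of length two,
with $c^C=c_b^2$. The matrix $L_{\setminus C}$ is $L$ without the rows and columns
of the vertices of $C$, and an empty determinant equals one. Geometrically, $W$
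is the second moment of the Voronoi cell of a lattice. It was computed for $P=3$
by Barnes and Sloane \cite{bs}, and for the lattice of integer flows on a graph,
which covers planar graphs by duality, by de Jong and Shokrieh \cite{djs}. We
need arbitrary graphs, and so we give a derivation.

Assume first that all $c_b>0$. The minimizing vector $\psi=\alpha+k$ is uniformly
distributed in the cell ${\cal V}$, of unit volume, defined by
$2|k^TQ\psi|\le k^TQk$ for all integer $k$. For $b=(ij)$ let
$\nabla_b=\delta_i-\delta_j$, where the $\delta_i$ are the basis vectors and
$\delta_o=0$. We recall the classical description
\begin{equation}
Q{\cal V}={\cal P}\equiv
\Big\{\rho=\sum_bt_bc_b\nabla_b:\ |t_b|\le\tfrac12\Big\}.
\end{equation}
Indeed, for $\rho\in{\cal P}$ and integer $k$ one has
$2|k\cdot\rho|\le\sum_bc_b|\nabla_b\cdot k|\le\sum_bc_b(\nabla_b\cdot k)^2=k^TQk$,
so that ${\cal P}\subset Q{\cal V}$. The volume of a sum of segments is the sum of
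the absolute determinants of its $P$-tuples of segments \cite{shephard}, here the
sum over spanning trees. The two convex bodies thus have the same volume $\tau$,
and they coincide. It follows that
\begin{equation} \label{adj}
\tau^2W={\rm tr}(\Sigma\,{\rm adj}\,Q),\qquad
\Sigma=\int_{\cal P}\rho\rho^Td\rho ,
\end{equation}
where ${\rm adj}\,Q$ is the matrix of cofactors.

The maximum of a linear form $f\cdot\rho$ on ${\cal P}$ is reached at a point
that depends only on the order of the numbers $f_i$ and $f_o\equiv0$. The
vertices of ${\cal P}$ are therefore labeled by the orderings $(i_0,\dots,i_P)$
of $I\cup\{o\}$. The $P$ edges leaving a vertex point along
$\delta_{i_{\mu+1}}-\delta_{i_\mu}$, and these vectors have determinant $\pm1$.
Brion's formula \cite{brion} states that the integral of an exponential over a
polytope is the sum of its analytically continued integrals over the cones at
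the vertices. For distinct $f_i$, $i\in I\cup\{o\}$, it reads
\begin{equation} \label{brion}
\int_{\cal P}e^{f\cdot\rho}d\rho=\sum_{\rm orderings}
\frac{e^{X}}{\prod_{\mu=0}^{P-1}(f_{i_\mu}-f_{i_{\mu+1}})},\qquad
X=\frac12\sum_{\mu<\mu'}c_{i_\mu i_{\mu'}}(f_{i_\mu}-f_{i_{\mu'}}).
\end{equation}
The part of degree two in $f$ shows that $\frac12f^T\Sigma f$ is the same sum
with $e^X$ replaced by $X^{P+2}/(P+2)!$. The entries of $\Sigma$ are thus
homogeneous polynomials of degree $P+2$ in the $c_b$. We use them to extend
$\Sigma$, and this formula for $f^T\Sigma f$, to complex $c_b$, that is to all
complex symmetric $Q$.

Suppose now that $Qf=0$ with $f\neq0$. Then $Lf=0$, because the components of $Lf$
sum to zero. Moving $i_0$ to the end of an ordering changes $X$ by
$-(Lf)_{i_0}=0$, so the $P+1$ rotations of an ordering have the same $X$. Their
prefactors in (\ref{brion}) add up to
\begin{equation}
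\frac{\sum_{\mu=0}^P(f_{i_\mu}-f_{i_{\mu+1}})}
{\prod_{\mu=0}^P(f_{i_\mu}-f_{i_{\mu+1}})}=0,\qquad i_{P+1}\equiv i_0 ,
\end{equation}
a cancellation familiar as the $U(1)$ decoupling identity of gauge theory. Hence
$f^T\Sigma f=0$. This remains true when some $f_i$ coincide, as one sees by
replacing $(Q,f)$ by $(U^TQU,U^{-1}f)$ with a generic matrix $U\to1$. When
$\tau=0$, ${\rm adj}\,Q$ is a multiple of $ff^T$ for such a null vector $f$. The
polynomial ${\rm tr}(\Sigma\,{\rm adj}\,Q)$ therefore vanishes at every complex
zero of $\tau$. Since $\tau$ is affine in each $c_b$ it has no repeated factor, and
it must divide this polynomial. We conclude that $\tau W$ is a {\it homogeneous
polynomial of degree $P+1$}. By continuity this holds for all $c_b\ge0$.

The difference $12\tau W-\tau({\rm tr}\,L-\Xi)$ is then also homogeneous of degree
$P+1$, and it suffices to check that it vanishes on graphs with at most $P+1$
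bonds. On a disconnected graph it does, since $W$ is finite while $\tau$ and all
the $c^C\det L_{\setminus C}$ are zero. On a connected graph, neither side of
(\ref{W}) depends on which vertex is called $o$. Attaching a new vertex by a
single bond of weight $c$ adds an independent variable to the minimization, and
raises $12W$ by $c$. It raises ${\rm tr}\,L$ by $2c$ and $\Xi$ by $c$. Thus
(\ref{W}) holds on trees. The only monomials left in the difference are the
products of the $P+1$ distinct bonds of a connected graph with one loop. To find
the coefficient of such a monomial we set these weights to one and the others to
zero, and remove the dangling bonds. What remains is a ring of $\ell\ge3$ bonds,
for which ${\rm tr}\,L-\Xi=2\ell-[\ell(\ell-1)+2]/\ell=\ell+1-2/\ell$. The
differences of $k$ along the ring form the root lattice of integer
$\ell$-vectors with zero sum. Its second moment is known \cite{cs} to be
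$W=(\ell-1)[1/12+1/(6\ell)]$. The two values agree, which proves (\ref{W}).

In the second step we place $M$ impurities on each site. Impurity $i$ sits at
$x_i$, has an independent uniform phase $\alpha_i$, and creates a piecewise
parabolic potential of the type used in \cite{nf}. We claim that (\ref{energy})
holds for the pair
\begin{equation} \label{imp}
V_x(u)=\frac\lambda2\sum_{i:\,x_i=x}
\Big[\min_{k\in\mathbb Z}(u-\alpha_i-k)^2-\frac1{12}\Big],\qquad
\omega_M(s)=\big[e^{-\lambda s}(1+\lambda s)\big]^M .
\end{equation}
Let $I$ be the set of the $P=MN$ impurities, $J=(K+M\lambda)^{-1}$ and $p=J\kappa$.
Both $J$ and $p$ have nonnegative entries, and $M\lambda\sum_yJ_{xy}=1-p_x$.
Minimizing $H$ over $u$ at fixed $\psi_i=\alpha_i+k_i$ gives
$\frac12\psi^TQ\psi-P\lambda/24$, with
\begin{equation}
Q_{ij}=\lambda\delta_{ij}-c_{ij},\qquad c_{ij}=\lambda^2J_{x_ix_j},\qquad
c_{io}=\lambda p_{x_i}.
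\end{equation}
Here $c_{ij}$ is also defined for $i=j$. The matrix $Q$ is a Schur complement of a
positive definite matrix, so it is elastic, and
$\overline{\min H}=W/2-P\lambda/24$. We also note that
$L_{oo}=\sum_x\kappa_x-\kappa^TJ\kappa$ and
${\rm tr}\,L=L_{oo}+P\lambda-\sum_ic_{ii}$.

On the other side, absorbing the exponentials of $\omega_M$ into the gaussian
measure gives
\begin{equation}
Z_n(w)=(\det J)^{n/2}\,e^{-L_{oo}w^2/2}\,
\Big\langle\prod_i\Big(1+\frac\lambda2\phi_{x_i}^2\Big)\Big\rangle_0 ,
\end{equation}
where $\phi$ has mean $wp\,{\bf e}$ and covariance $J$. As in lattice loop models
\cite{nienhuis,hs}, Wick's theorem turns the last average into a sum over disjoint
oriented cycles and paths in $I$, which is a polynomial in $n$. A cycle $C$,
possibly of length one, has weight $(n/2)c^C$. A path, viewed as a cycle $C$
closed through $o$, has weight $(w^2/2)c^C$. Each visited impurity carries a
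factor $1/\lambda$. For $B\subset I$, let $\Pi(B)$ be the sum over families of
disjoint oriented cycles in $B$, with weight $(n/2)c^C$ per cycle and $\lambda$ per
unvisited element of $B$. Then
\begin{equation}
\partial_w^2\ln Z_n\big|_{w=0}=\frac{Y(I)}{\Pi(I)},\qquad
Y(B)=-L_{oo}\Pi(B)+\sum_{o\in C\subset B\cup\{o\}}c^C\,\Pi(B\setminus C),
\end{equation}
where the cycles through $o$ have length at least two. At $n=-2$ these sums are
the cycle expansions of principal minors: $\Pi(B)=\det L_B$ and
$Y(B)=-\det L_{B\cup\{o\}}$. In particular $\Pi(I)=\tau$ and $Y(I)=-\det L=0$. The
last equality also shows that the cycles through $o$ contribute $L_{oo}$ to $\Xi$.
The derivative in $n$ singles out one cycle in $I$, so that at $n=-2$
\begin{equation}
\partial_nY(I)=\frac12\sum_{C\subset I}c^C\,Y(I\setminus C)
=-\frac12\sum_{C\subset I}c^C\det L_{\setminus C}.
\end{equation}
For a cycle of length one, $\det L_{\setminus C}=\tau$. Using (\ref{W}) we obtain
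\begin{equation}
{\cal D}\ln Z_n=-\frac12\Big[\sum_ic_{ii}+\Xi-L_{oo}\Big]
=\frac12\,[{\rm tr}\,L-\Xi-P\lambda]=12\,\overline{\min H},
\end{equation}
as claimed.

In the third step we let $M\to\infty$ with $M\lambda^2=g$. The potential
(\ref{imp}) has covariance (\ref{R}) for every $M$. It is a normalized sum of
independent, identically distributed, bounded elements of the Sobolev space $H^1$
of the circle. By the central limit theorem in Hilbert space it converges in law
to the gaussian potential in $H^1$, and hence in the supremum norm, with
$\overline{\|V_x\|_\infty^2}$ bounded. Since $\min H$ changes by at most
$\sum_x\|\delta V_x\|_\infty$ under a change $\delta V$, the left side of
(\ref{energy}) converges.

For the right side, choose $0<\delta<1/2$ smaller than half the lowest eigenvalue
of $K$. For ${\rm Re}\,z_x\ge-\delta$ the eigenvalues of $K+z$ have real part at
least $\delta$, and $(K+z)^{-1}$ is bounded. There ${\cal Z}(z)$ is analytic and
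bounded by a constant times $\prod_x|1+z_x|^{j-2}$ for some integer $j$, uniformly
for $(n,w)$ in a compact set. By Laplace inversion,
${\cal Z}(z)\prod_x(1+z_x)^{-j}$ is the transform of a function $h(s)$ on
$s_x\ge0$, with $|h(s)|\le{\rm const}\times e^{-\delta\sum_xs_x}$. Now $\omega_M$ is a
finite combination of $z$-derivatives of $e^{-zs}$, and $e^{-gs^2/2}$ is an
average of $e^{-i\sigma s}$. For either weight we thus have
\begin{equation}
Z_n(w)=\int_{s\ge0}d^Ns\;h(s)\prod_x(1-\partial_{s_x})^j\,\omega(s_x).
\end{equation}
Since $\omega_M(0)=1$ and $(\ln\omega_M)'=-gs/(1+\lambda s)$, the weight $\omega_M$
and its derivatives tend to those of $e^{-gs^2/2}$, and are bounded by polynomials
independent of $M$. By dominated convergence $Z_n(w)$ converges locally uniformly
in $(n,w)$, and by analyticity so do its derivatives. This proves (\ref{energy}).

It remains to differentiate with respect to $K$. The function
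$\min_u(H-f\cdot u)$ is concave in $f$, so the minimizer is unique for almost
every $f$. The force $f$ is removed by the shift $u\to u+K^{-1}f$, which preserves
the law of $V$. The minimizer is therefore almost surely unique at $f=0$ as well.
It obeys $u^TKu\le4\sum_x\|V_x\|_\infty$, which allows differentiation under the
average: $\delta\overline{\min H}=\frac12\sum_{xy}\delta K_{xy}\overline{u_xu_y}$.
Adding positive multiples of $u_x^2$ or $(u_x-u_y)^2$ to $H$ keeps $K$ elastic, and
these variations span all symmetric matrices. Thus (\ref{energy}) implies
(\ref{corr}), and the proof is complete.

We now take $K=-\nabla^2+m^2$. In (\ref{Zn}), $w$ then acts as a uniform field
$m^2w$, and $N^{-1}\partial_w^2\ln Z_n|_{w=0}=m^4\chi-m^2$, where $\chi$ is the
susceptibility. Its inverse $r=1/\chi$ equals $m^2$ at $n=-2$. From here on
$\partial_n$ is always taken at $n=-2$. Equation (\ref{energy}) and its
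derivative in $m^2$ give
\begin{equation} \label{u2}
\frac1N\,\overline{\min H}=-\frac1{12}\,\partial_nr,\qquad
\overline{u^2}=-\frac16\,\partial_n\frac{\partial r}{\partial m^2}.
\end{equation}
To obtain the structure factor $S(q)$, the Fourier transform of
$\overline{u_xu_0}$, note that $\langle\phi\rangle-w{\bf e}=O(w(n+2))+O(w^3)$, so the
average in (\ref{corr}) may be replaced by its connected part. Its second
derivative in $w$ is a connected four-point function. This function vanishes at
$n=-2$, where $\partial_w^2\ln Z_n|_{w=0}=0$ for every $K$. In terms of the
irreducible vertex, with $q^2$ standing for the lattice dispersion,
\begin{equation} \label{S}
S(q)=\frac{\partial_n\sum_a\Gamma^{(4)}_{aa11}(q,-q,0,0)}{12\,(q^2+m^2)^2}
=\frac{g-3g^2{\cal I}(q)+O(g^3)}{12\,(q^2+m^2)^2},
\end{equation}
where ${\cal I}(q)=\int_{q'}(q'^2+m^2)^{-1}[(q+q')^2+m^2]^{-1}$. The first term is
Larkin's result. The second is the correction which the FRG attributes to the cusp,
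$-R'''(0^+)^2{\cal I}(q)/(q^2+m^2)^2$. All further effects of metastability on
$S(q)$ are given by ordinary $\phi^4$ diagrams.

The large scale behavior of the infinite system now follows from the critical
behavior of the $O(n)$ model. Define $\hat\gamma$ by
$1-1/\hat\gamma=d\ln(\partial r/\partial m^2)/d\ln r$ at fixed $g$ and $n$. If
$r\propto(m^2-m_c^2)^\gamma$ then $\hat\gamma=\gamma$. Since
$\partial r/\partial m^2=1$ at $n=-2$, Eq.~(\ref{u2}) gives exactly
\begin{equation} \label{flow}
-m\frac{\partial\,\overline{u^2}}{\partial m}=\frac13\,\partial_n\hat\gamma .
\end{equation}
In the scaling region $\hat\gamma$ is the usual Callan-Symanzik function
$\hat\gamma(v,n)$ of the renormalized coupling $v$ \cite{zj}. It equals one at
$n=-2$ for all $v$, so the derivative in (\ref{flow}) may be taken at fixed $v$.
As $m\to0$, $v$ flows to the Wilson-Fisher fixed point of the $n=-2$ theory.
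The dependence of this fixed point on $n$ drops out for the same reason, and
$\overline{u^2}\simeq\frac13\partial_n\gamma\,\ln(1/m)$.

The same coefficient governs the growth in space. For $m|x|\ll1$ we use the short
distance expansion \cite{sde,zj},
$\langle\phi_x\cdot\phi_0\rangle=F_0(x)+F_1(x)\langle\phi_0^2\rangle+\cdots$.
The coefficients do not depend on $w$, and the omitted terms give contributions
to (\ref{corr}) which vanish as $m\to0$. At distances large compared to the Larkin
length, $F_1\propto|x|^{2-\eta-1/\nu}$, where $\eta$ and $\nu$ are the $O(n)$
exponents. At $n=-2$ one has $F_1=1$ and
$\partial_w^2\langle\phi_0^2\rangle|_{w=0}=2$. Equation (\ref{corr}) then gives, for
$m\to0$,
\begin{equation} \label{ope}
\overline{(u_x-u_0)^2}=-\frac16\,{\cal D}\big[(1-F_1)\langle\phi_0^2\rangle\big]
=\frac13\,\partial_nF_1(x)
\simeq\frac13\,\partial_n\Big(2-\eta-\frac1\nu\Big)\ln|x|+{\rm const}.
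\end{equation}
Since $2-\eta-1/\nu=(\gamma-1)/\nu$, with $\gamma=1$ and $\nu=1/2$ at $n=-2$, this is
(\ref{defA}) with the amplitude (\ref{main}). The logarithm of the Bragg glass is
the derivative in $n$ of a power law whose exponent vanishes at $n=-2$.

We can now use the six-loop renormalization group functions of Kompaniets and
Panzer \cite{kp}. Write $A_d=\pi^2a/9$. In their notation
$a=-6\,\partial_n(\gamma_{m^2}+2\gamma_\phi)$. With $y$ equal to twice their
coupling, the fixed point condition at $n=-2$ and the function $a$ are
\begin{eqnarray}
\epsilon&=&y-\tfrac23y^2+1.523593\,y^3-5.267946\,y^4+23.16337\,y^5
-119.599\,y^6+\cdots,\nonumber\\
a&=&y-\tfrac12y^2+\tfrac7{12}y^3-1.157525\,y^4+3.273091\,y^5-11.4419\,y^6+\cdots .
\end{eqnarray}
Eliminating $y$, and keeping the exact coefficients through four loops, we find
\begin{eqnarray} \label{eps}
A_d=\frac{\pi^2}9\Big\{\epsilon+\frac{\epsilon^2}6
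+\Big[\frac1{12}-\frac{2\zeta(3)}3\Big]\epsilon^3
+\Big[\frac5{216}-\frac{7\zeta(3)}{108}-\frac{\zeta(4)}2
+\frac{70\zeta(5)}{27}\Big]\epsilon^4\nonumber\\
{}-7.9766\,\epsilon^5+38.02\,\epsilon^6+O(\epsilon^7)\Big\}.
\end{eqnarray}

In $d=3$ and at weak disorder, (\ref{flow}) also describes the entire crossover.
Inserting the six-loop Callan-Symanzik functions of Antonenko and Sokolov
\cite{as}, we obtain it in parametric form:
\begin{eqnarray} \label{cross}
-36\,m\,\partial_m\overline{u^2}&=&v-\tfrac13v^2+0.16485\,v^3-0.17072\,v^4
+0.23804\,v^5-0.40508\,v^6+\cdots,\nonumber\\
-m\,\partial_m\ln v&=&1-v+\tfrac49v^2-0.44053\,v^3+0.59544\,v^4
-1.00054\,v^5+1.96054\,v^6+\cdots,\qquad
\end{eqnarray}
with $v\simeq3g/(8\pi m)$ at large $m$. For $1/m$ below the Larkin length
$8\pi/(3g)$ this gives $\overline{u^2}=g/(96\pi m)$. At larger scales the right side
of the first line tends to $a$. It can be evaluated by Nickel's pseudo-$\epsilon$
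method \cite{lgzj}, in which the leading $1$ of the second line is replaced by a
parameter $t$, set to one at the end:
\begin{equation} \label{pseudo}
A_3=\frac{\pi^2}9\big[t+0.11111\,t^2-0.17692\,t^3+0.06898\,t^4-0.12536\,t^5
+0.23143\,t^6+\cdots\big].
\end{equation}
The $[4/1]$ and $[5/1]$ Pad\'e-Borel approximants and the $[4/2]$ Pad\'e
approximant of (\ref{pseudo}) all give $1.05$. For the more rapidly diverging
series (\ref{eps}) at $\epsilon=1$, the same approximants give $1.03$, $1.09$ and
$1.05$. We thus estimate
\begin{equation}
A_3\simeq1.05,\qquad S(q)\simeq\frac{A_3}{2q^3}.
\end{equation}
The spread of these values indicates an accuracy of a few percent, though it is
not an error bound. The estimate lies between the variational value $1$ and the
one-loop value $1.10$ of \cite{gl}.

In $d=2$ the exact exponents of Nienhuis \cite{nienhuis} have a branch point at
$n=-2$, with $\gamma-1\simeq\sqrt{n+2}/(4\pi)$. The right side of (\ref{main}) is then
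infinite. This is consistent with the faster growth, as $\ln^2|x|$, predicted in
that dimension \cite{superrough}.

The earlier connection with the $\phi^4$ model \cite{wf} was obtained from diagrams
and from a supersymmetric action for two copies of the system. In that action one
drops the terms containing the mean displacement of the two copies, which do not
renormalize the coupling. One obtains the $\beta$ function, the renormalized
disorder and hence $S(0)$, and, from the dynamics, the exponent $z$ at depinning.
The amplitude $A_d$ belongs to the opposite limit $q\gg m$, and already differs at
order $\epsilon^2$ from what $S(0)$ would suggest \cite{lwc,hw}. Equation (\ref{S})
covers all $q$. It is moreover a statement about the true ground state, and
requires no prescription for the cusp.

The FRG provides an independent test of our result. The first term of (\ref{eps})
is that of \cite{gl}. Husemann and Wiese give the coefficient $s_d$ of the massless
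structure factor $S(q)=s_d/q^d$, which is
$s_d=(4\pi)^{d/2}\Gamma(d/2)A_d/(8\pi^2)$. Their three-loop result, Eq.~(84) of the
arXiv version of \cite{hw}, and the expansion of (\ref{eps}) are respectively
\begin{eqnarray}
s_d&=&2.19325\,\epsilon-2.87367\,\epsilon^2+0.45(1)\,\epsilon^3+\cdots,\nonumber\\
s_d&=&2.19325\,\epsilon-2.87367\,\epsilon^2+0.4541\,\epsilon^3+\cdots .
\end{eqnarray}
All three known orders agree. The third coefficient is now known in closed form,
and the next three are new.

To conclude, the equilibrium displacement correlations of a pinned periodic medium
are given exactly by a pure $\phi^4$ model, and the amplitude of their logarithmic
growth is the slope of an ordinary critical exponent. Any further progress on
$\gamma(n,d)$ therefore improves $A_d$. Two questions lie outside the present
method. The exponent of translational order equals $A_d$ only up to the
contribution of higher cumulants of $u$, which start at order $\epsilon^4$
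\cite{flw} and which we have not computed. For the triangular flux lattice $u$ has
two components, and the amplitude depends weakly on the elastic moduli \cite{ebn}.
The first step of our proof does not extend to that case.

\end{document}
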